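\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The high-order harmonics of the gravitational potential\\
generated by eccentric binary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the {\em exact exponential rate} at which the harmonics
of the three-dimensional Newton potential of a binary decay. The result holds
for every eccentricity $0<e<1$, every mass ratio, every pattern speed, and every
point off the orbital plane and its axis. The rate is the mountain-pass level of
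an explicit harmonic function. For all but finitely many pattern speeds we also
obtain the leading asymptotic term, in terms of roots of a polynomial of degree
at most seven. Beyond $3\sqrt3$ semi-major axes a single root contributes, and
we identify it. The `vertical component' of the force is evaluated in the same
way.
\end{abstract}

\section{Introduction}

Let two point masses, $m_1\ge m_2$, move about their barycenter on Keplerian
ellipses of eccentricity $0<e<1$ and semi-major axes $d_1$, $d_2$, with
$m_1d_1=m_2d_2$. We use cylindrical coordinates $(R,\varphi,z)$, centered at the
barycenter, with the orbits in the plane $z=0$. The mean, eccentric and true
anomalies, $M=\Omega t$, $E$ and $f$, are related by
\be
 M=E-e\sin E,\quad r=1-e\cos E,\quad r\exp(\pm if)=\cos E-e\pm i\eta\sin E,
 \label{kepler}
\ee
where $\eta:=\sqrt{1-e^2}$. In complex notation the masses are at
$-d_1r\exp(if)$ and $d_2r\exp(if)$. Their potential is periodic in $\varphi$ and
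in $M$,
$$
 \Phi=\sum_{n,l\in\mathbb Z}\Phi_{nl}(R,z)\cos(n\varphi-lM),
 \qquad \Phi_{-n,-l}=\Phi_{nl}.
$$
The harmonic $(n,l)$ rotates with the {\em pattern speed} $(l/n)\Omega$. These
harmonics drive the resonances in a disc around the binary \cite{AL}, and we ask
how large they are when $n\to\infty$ and $l/n\to\la$.

For circular orbits only $l=n$ occurs. In that case Spigler \cite{Spigler} wrote
the harmonics of the potential and of the vertical force as series and discussed
their convergence, leaving the elliptic case aside. The azimuthal harmonics of a
point mass are toroidal functions \cite{CT}. For eccentric orbits there are
expansions in Hansen coefficients \cite{LB,Mardling,ALM}, and asymptotic formulae
for fixed indices and small orbital elements \cite{FZ}.

The problem of large indices goes back to Poincar\'e \cite[Ch.~VI]{Poincare},
who applied Darboux's method to it. The main difficulty is to decide which of
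the complex critical points are {\em admissible}, that is, actually contribute.
His discussion, and those of Hamy \cite{Hamy} and Coculesco \cite{Coculesco},
concern coplanar orbits, a small inclination being treated by expansion. Further
special configurations were studied by F\'eraud \cite{Feraud}. The selection of
saddle points by a min--max principle, which we borrow, is carried out in
\cite{DHP} for rational functions of two variables. Algebraic singularities are
treated in \cite{Greenwood} when the critical point is minimal. These two
results do not cover our function, which is branched and involves Kepler's
equation.

Here we settle the problem for $R>0$ and $z\ne0$, with no assumption on the
size of $e$, $z$ or $d_j/R$. To our knowledge this has not been done before.
The main step is to show that the optimal contour is always held by a saddle
point, and never by the branch cut that appears when $z\neq0$. The results are
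stated in \S\,2 and \S\,3, and the longer proofs are given in the Appendices.

\section{The gravitational potential}

We begin with one body, taking its semi-major axis as the unit of length. Set
$$
 \rho:=\sqrt{R^2+z^2},\qquad \Delta^2:=\rho^2+r^2-2Rr\cos(\varphi-f),
$$
and, for $\nu=1/2$ or $\nu=3/2$,
$$
 C^{(\nu)}_{nl}(R,z):=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
 \frac{\cos(n\varphi-lM)}{\Delta^{2\nu}}\,d\varphi\,dM .
$$
For the binary we then have
\be
 \Phi_{nl}=-G\sum_{j=1}^2(-1)^{jn}\,\frac{m_j}{d_j}\,
 C^{(1/2)}_{nl}\Big(\frac R{d_j},\frac z{d_j}\Big). \label{Phinl}
\ee

\subsection{Using the complex radius}

Let $r_p:=1-e$, $r_a:=1+e$, and $\alpha:=\arctan(|z|/R)\in(0,\pi/2)$. We regard
$r=|r|\exp(i\theta)$ as a complex variable in
$$
 Q:=\{\re r\ge0,\ \im r\ge0\}\setminus\Sigma,\qquad
 \Sigma:=\{|r|=\rho,\ \alpha\le\theta\le\pi/2\}.
$$
The slit quadrant $Q$ is simply connected. On it we define $E$ by
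(\ref{kepler}), with $0\le\re E\le\pi$ and $\im E\ge0$. The intervals
$I_0:=[0,r_p]$ and $I_1:=[r_a,\infty)$ correspond to $\re E=0$ and $\re E=\pi$.
By a {\em path} we mean a path in $Q$ from $I_0$ to $I_1$. The real motion gives
the path $[r_p,r_a]$.

For $r\in Q$ the equation $Rr(\omega+1/\omega)=\rho^2+r^2$ has exactly one root
with $|\omega|<1$. We set
$$
 W:=Rr\,(1/\omega-\omega),\qquad\text{so that}\quad W^2=(r^2-\rho^2)^2+4z^2r^2 .
$$
The functions $\omega/r$ and $W$ are holomorphic and nonzero on $Q$, and
positive on the real axis. With $\psi:=\varphi-f$,
$$
 \Delta^2=\frac{Rr}\omega\,\big(1-\omega\exp(i\psi)\big)\big(1-\omega\exp(-i\psi)\big).
$$
Let $(1-x)^{-\nu}=\sum a_kx^k$. Then $|a_{n+k}/a_n-1|\le k/2n$ and
$a_n=b_\nu n^{\nu-1}(1+O(1/n))$, where $b_{1/2}=1/\sqrt\pi$ and
$b_{3/2}=2/\sqrt\pi$. Hence the $n$th Fourier coefficient of $\Delta^{-2\nu}$ in
$\psi$ is
\be
 g_n(r)=\Big(\frac\omega{Rr}\Big)^{\nu}\omega^n\sum_{k\ge0}a_ka_{n+k}\omega^{2k}
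 =b_\nu n^{\nu-1}\,\frac{\omega^n}{W^{\nu}}\,\big(1+O(1/n)\big), \label{gn}
\ee
uniformly on compact subsets of $Q$. For either sign $\ep=\pm1$ and any path
$\Gamma$, we obtain
\be
 C^{(\nu)}_{nl}=\frac1\pi\re\int_\Gamma g_n(r)\exp\big(i\ep(nf-lM)\big)\,r\,dE .
 \label{int}
\ee
Indeed, this is clear for $\Gamma=[r_p,r_a]$, since $dM=r\,dE$. The integrand is
holomorphic in $E$, also at $r=0$ by (\ref{kepler}). It is real on $I_0$ and
$I_1$, where $dE$ is imaginary, so the end points may slide along these
intervals.

\subsection{Using saddle points}

Let $r_*$ be the point of $[r_p,r_a]$ nearest to $\rho$, and put
$$
 \la_a:=\eta/r_a^2,\qquad \la_*:=\eta/r_*^2,\qquad \la_p:=\eta/r_p^2 .
$$
These are the angular velocities of the body at $r_a$, $r_*$ and $r_p$, in units
of $\Omega$. Given $\la\in\mathbb R$, we choose $\ep=+1$ if $\la\le\la_*$ and
$\ep=-1$ otherwise. Define
$$
 S:=\log\omega+i\ep(f-\la M),\qquad h:=\re S,
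$$
and
\be
 \gamma(\la):=-\inf_\Gamma\,\max_\Gamma\,h, \label{gamma}
\ee
the infimum being taken over all paths. The path $[r_p,r_a]$ shows that
$\gamma(\la)\ge-\log\omega(r_*)>0$.

Let $q:=ie\sin E$, so that $q^2=(r-r_p)(r-r_a)$. Differentiating,
\be
 r\frac{dS}{dr}=H:=\ep K-L,\qquad K:=\frac{\la r^2-\eta}{q},\qquad
 L:=\frac{r^2-\rho^2}{W}. \label{H}
\ee
The zeros $r\ne0$ of $H$ satisfy $K^2=L^2$, and hence are roots of
\be
 F(r):=P(r)(r^2-\rho^2)^2+4z^2r(\la r^2-\eta)^2, \label{F}
\ee
where $P(r):=\la^2r^3-(1+2\eta\la)r+2$. Note that $K^2-1=rP/q^2$.

Below, $\limsup_{l/n\to\la}$ denotes the largest limit along sequences with
$n\to\infty$ and $l/n\to\la$.

\begin{theorem}\label{T1}
Let $0<e<1$, $R>0$, $z\ne0$, and $\nu=1/2$ or $3/2$.

{\rm(a)} For every $\la\in\mathbb R$,
$$
 \limsup_{l/n\to\la}\ \frac1n\log\big|C^{(\nu)}_{nl}\big|=-\gamma(\la).
$$

{\rm(b)} For all but finitely many $\la$ there is a nonempty set $\mathcal P$ of
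simple zeros of $H$ in $Q\setminus\{0\}$, all with $h=-\gamma(\la)$, such that,
for $l=\la n+O(1)$,
\be
 C^{(\nu)}_{nl}=n^{\nu-3/2}\Big\{\sum_{r\in\mathcal P}
 \re\Big[A\,\omega^n\exp\big(i\ep(nf-lM)\big)\Big]
 +O\Big(\frac{\exp(-n\gamma)}n\Big)\Big\}. \label{asym}
\ee
The amplitude is
$$
 A=\kappa\,b_\nu\sqrt{\frac2\pi}\;\frac r{W^\nu}\,\sqrt{\frac r{q^2H'(r)}}\ \ne0 .
$$
At a real zero, $\kappa=1/2$ and $A>0$. At a nonreal zero, $\kappa=1$ and the
last square root points in the direction in which the contour crosses the saddle
in the $E$-plane.
\end{theorem}

We call $\Gamma$ a {\em saddle path} if $h$ attains its maximum on $\Gamma$ only
at finitely many simple zeros of $H$, in the following way. Each nonreal zero is
crossed once, along its curve of steepest descent. Each real zero is an end
point of $\Gamma$ with $H'>0$, and is reached along the curve of steepest
descent, which is orthogonal to the real axis. The next statement is proved in
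Appendix~B, where the {\em regular} values of $\la$ are defined.

\begin{proposition}\label{P1}
All but finitely many $\la$ are regular, and for each regular $\la$ there is a
saddle path. Every $\la_0\in\mathbb R$ has a one-sided neighborhood in which
$\ep$ keeps its value at $\la_0$ and these paths can be taken in a fixed disc.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
1. Let $\Gamma$ be a saddle path, $c:=\max_\Gamma h$, and let $\mathcal P$ be the
set where $h=c$ on $\Gamma$. Together with its mirror image under
$E\mapsto-\bar E$, the path forms a closed contour on the cylinder
$\mathbb C/2\pi\mathbb Z$. This contour crosses every saddle completely, the
real ones included. At a zero of $H$ we have $d^2S/dE^2=-q^2H'/r$. The
saddle-point method \cite[Ch.~4]{Olver}, applied to (\ref{gn}) and (\ref{int}),
gives (\ref{asym}) with $-c$ in place of $\gamma$.

2. We show that $c=-\gamma$. For $l=\lfloor\la n\rfloor$ consider
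$$
 J_k:=\re\int_\Gamma u^k\,\omega^n\exp\big(i\ep(nf-lM)\big)\,dE,\qquad u:=\exp(iE).
$$
Like (\ref{int}), this does not depend on the path. Thus
$J_k=O(\exp(n\max_{\Gamma'}h))$ for every path $\Gamma'$. On the other hand, the
saddle-point method gives
$$
 J_k=n^{-1/2}\exp(nc)\Big(\sum_{j=1}^NB_j(n)\,u_j^k+O(1/n)\Big).
$$
Here the $u_j$ are the values of $u$ at the saddles and at their mirror images.
They are distinct, and the $|B_j(n)|$ are bounded away from zero. Since the
Vandermonde matrix is invertible,
$\max_{0\le k<N}|J_k|\ge\text{const}\cdot n^{-1/2}\exp(nc)$. Hence
$c\le\max_{\Gamma'}h$ for every $\Gamma'$, and (b) follows.

3. Denote the left side in (a) by $\beta(\la)$. Estimating (\ref{int}) along an
arbitrary path gives $\beta\le-\gamma$. For the converse we must exclude
cancellations in (\ref{asym}).

We claim that, for $\la$ outside a countable set, distinct solutions $E$ (modulo
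$2\pi$) of $F(1-e\cos E)=0$ have distinct values of $\exp(iM)$. No $r$ is a root
of $F$ for all $\la$, so the corresponding $u$ are nonconstant algebraic
functions of $\la$. If the claim failed, two branches would satisfy
$$
 E_1-E_2=e(\sin E_1-\sin E_2)+\text{const}
$$
identically. Then $\log(u_1/u_2)$ would be algebraic, and so $u_1=ku_2$ with $k$
constant. The function $(k-1)u_2-(k^{-1}-1)/u_2$ would then be constant too,
which forces $k=1$. This proves the claim.

For a regular $\la$ outside this countable set, use (\ref{asym}) with
$l=\lfloor\la n\rfloor+k$, $0\le k<N$. The Vandermonde argument, now with the
nodes $\exp(-i\ep M)$ and their conjugates, gives
\be
 \max_{0\le k<N}\big|C^{(\nu)}_{n,\lfloor\la n\rfloor+k}\big|
 \ge\text{const}\cdot n^{\nu-3/2}\exp(-n\gamma) \label{lower}
\ee
for all large $n$. Thus $\beta=-\gamma$ on a dense set.

4. Given any $\la_0$, take $\la_k\to\la_0$ in this dense set and in the
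neighborhood of Proposition~\ref{P1}. On a fixed disc, $h$ changes by
$O(|\la_k-\la_0|)$ when $\la_k$ is replaced by $\la_0$. Using the saddle path of
$\la_k$ in (\ref{gamma}), we find
$$
 -\gamma(\la_0)\le\liminf_k\big(-\gamma(\la_k)\big)=\liminf_k\beta(\la_k)\le\beta(\la_0).
$$
The last inequality holds because $\beta$ is upper semicontinuous, by its
definition.
\end{proof}

\subsection{The dominant saddle point outside the orbit}

At some distance from the orbit, the min--max (\ref{gamma}) can be replaced by
an algebraic rule. The proof is in Appendix~C.

\begin{theorem}\label{T2}
Let $\rho\ge3\sqrt3$, and let $\la$ be regular or $0\le\la<\la_a$. Then
{\rm(\ref{asym})} holds with a single term, given by the zero $\hat r$ of $H$ in
$Q\setminus\{0\}$ of {\em least modulus}. In particular,
$\gamma(\la)=-h(\hat r)$. If $0\le\la<\la_a$, then $\hat r\in(r_a,3)$.
\end{theorem}

The position of $\hat r$ determines the signs of the harmonics for large $n$ and
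$l=\la n+O(1)$. If $\hat r\in(0,r_p)$, they are positive. If $\hat r>r_a$, their
sign is $(-1)^{n-l}$. If $\hat r$ is not real, the leading term carries the
factor $\cos(n\re f-l\re M+\text{const})$, with $f$ and $M$ evaluated at
$\hat r$.

As $\rho\to\infty$, $\hat r$ tends to a root of the cubic $P$, which also governs
the coplanar problem. For $\la>0$ the roots of $P$ are real and distinct exactly
when $\la^{-2/3}(1+2\eta\la)>3$. The left side is the Tisserand parameter of the
orbit with respect to the corotation radius $\la^{-2/3}$.

The case $\la=0$ covers all the harmonics with $l$ fixed, and it provides a
check. As $\rho\to\infty$ with $\alpha$ fixed, we find $\hat r\to2$,
$\exp(if)\to-e$, $\omega\sim2R/\rho^2$, $W\sim\rho^2$ and $q^2H'\to1$. With these
values the leading term of $C^{(1/2)}_{n0}$ becomes
$$
 \frac2{\pi\rho\,n}\Big(-\frac{2eR}{\rho^2}\Big)^n .
$$
This agrees, for large $n$, with the lowest multipole
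$a_nR^n\rho^{-2n-1}X_0^{n,n}$, where $X_0^{n,n}=(-e/2)^n\binom{2n+1}n$ is the
classical Hansen coefficient.

\section{The potential and the ``vertical force'' of the pair}

The harmonics of the vertical force, $-\p\Phi/\p z$, are
\be
 Z_{nl}=-Gz\sum_{j=1}^2(-1)^{jn}\,\frac{m_j}{d_j^3}\,
 C^{(3/2)}_{nl}\Big(\frac R{d_j},\frac z{d_j}\Big). \label{Znl}
\ee
Their asymptotic form, like that of $\Phi_{nl}$, follows by inserting
(\ref{asym}). Theorem~\ref{T2} applies to both bodies when
$\sqrt{R^2+z^2}\ge3\sqrt3\,d_2$. It remains to see whether the two bodies can
cancel each other. Let $\gamma_j$ be the rate (\ref{gamma}) at the point
$(R/d_j,z/d_j)$.

\begin{corollary}
For all masses, all $0<e<1$, $R>0$, $z\ne0$, and all $\la\in\mathbb R$,
$$
 \limsup_{l/n\to\la}\frac{\log|\Phi_{nl}|}n
 =\limsup_{l/n\to\la}\frac{\log|Z_{nl}|}n=-\min\{\gamma_1(\la),\gamma_2(\la)\}.
$$
If $m_1=m_2$, the harmonics with $n$ odd vanish. If $m_1\ne m_2$, the same rate
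is attained along even $n$ and along odd $n$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{T1}. If $m_1=m_2$, the two terms in
(\ref{Phinl}) and (\ref{Znl}) differ only by the factor $(-1)^n$, and
(\ref{lower}) holds for all large even $n$. Steps 3 and 4 above then give the
result.

Let $m_1\ne m_2$, and let $F_j$, $L_j$ be the functions belonging to body $j$. A
root common to $F_1$ and $F_2$ for infinitely many $\la$ would give
$L_1^2\equiv L_2^2$. This is impossible, since these functions vanish at
different points. The argument of step 3, applied to $F_1F_2$, shows that the
nodes of both bodies are all distinct for a dense set of $\la$. For these $\la$,
(\ref{lower}) holds for the sum, with $\min\{\gamma_1,\gamma_2\}$ as the rate.
Step 4, applied to the body with the smaller $\gamma_j(\la_0)$, concludes the
proof.
\end{proof}

When a single real saddle $\hat r$ of body $j$ dominates, we obtain in
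particular $Z_{nl}/\Phi_{nl}\sim2nz/(d_j^2W(\hat r))$.

We stress that (\ref{asym}) is not uniform as $z\to0$, as $e\to0$, or near the
exceptional values of $\la$. For $\rho<3\sqrt3$, the contributing roots are
selected by (\ref{gamma}), and we give no simpler rule.

\section*{Appendix A}

We collect here the properties of $K$ and $L$. The side of $\Sigma$ facing the
origin is called its {\em inner bank}, and the other side its {\em outer bank}.
For $\la>0$ we write $r_0:=\sqrt{\eta/\la}$.

\medskip\noindent 1. Put $r=\rho\exp\tau$. Then $L=\tanh\zeta$, where
$\sinh\zeta=\sinh\tau/\sin\alpha$ and $|\im\zeta|<\pi/2$. The mapping properties
of $\sinh$ and $\tanh$ on this strip give the following.

\begin{itemize}
\item[(L1)] $\im L>0$ in the interior of $Q$, and $\re L<0$ for $|r|<\rho$. On
the positive real axis, $-1<L<1$.
\item[(L2)] On the banks and on the imaginary axis,
$L=\pm y/\sqrt{y^2-\sin^2\alpha}$ with $y=\im\sinh\tau$. Thus $L<-1$ on the inner
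bank and between $0$ and $i\rho$, while $L>1$ on the outer bank and above
$i\rho$. Above $i\rho$, $L$ decreases along the axis.
\end{itemize}

\noindent 2. The function $K$ is holomorphic off $[r_p,r_a]$, and
$K=\la(r+1)+O(1/r)$ at infinity. From its jump across the segment,
\be
 K(r)=\la(r+1)+\int_{r_p}^{r_a}\frac{d\mu(s)}{s-r},\qquad
 d\mu:=\frac{(\eta-\la s^2)\,ds}{\pi\sqrt{(s-r_p)(r_a-s)}}. \label{Krep}
\ee
Consequently
\be
 \frac{\im K}{\im r}=\la+\int\frac{d\mu(s)}{|s-r|^2}. \label{ImK}
\ee
The measure $\mu$ is positive if $\la\le\la_a$ and negative if $\la\ge\la_p$.
Otherwise it has the sign of $r_0-s$.

\begin{itemize}
\item[(K1)] For $t>0$, both $\re K(it)$ and $\im K(it)$ have the sign of
$\eta+\la t^2$. If $\la<\la_p$, then $\frac d{dt}\re K(it)>0$ wherever
$\re K(it)>1$.
\end{itemize}

The first assertion holds because $q(it)$ lies in the open second quadrant. For
the second, put
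$$
 k(y):=\re K(i\sqrt y)=\la+\int\frac{s\,d\mu(s)}{s^2+y},\qquad k(0)=1 .
$$
If $\la\le\la_a$, then $k$ decreases and there is nothing to prove. Otherwise
$$
 (r_0^2+y)^2k'(y)=-\int s\Big(\frac{r_0^2+y}{s^2+y}\Big)^2d\mu(s)
$$
is increasing, since the ratio decreases in $y$ where $\mu>0$ and increases where
$\mu<0$. If $k(y)>1$, then $k'>0$ somewhere in $(0,y)$, and hence $k'(y)>0$.

\medskip\noindent 3. On the quarter circle $|r|=t$, $0<\theta\le\pi/2$, we have:

\begin{itemize}
\item[(K2)] If $0\le\la\le\la_a$, then $\im K>0$. If $\la<0$, then $\im K/\im r$
is strictly decreasing in $\theta$.
\item[(K3)] If $\la\ge\la_p$, or if $\la>\la_a$ and $t\ge r_a$, then $\im K$ has
the sign of a strictly increasing function of $\theta$. For $t>r_a$, this
function has the sign of $K'(t)$ at $\theta=0$.
\item[(K4)] If $\la_a<\la<\la_p$, then $\im K$ has at most two zeros, counted
with multiplicity, and $K>0$ at each of them. If also $r_0<t<r_a$, there is
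exactly one, where $\im K$ passes from $-$ to $+$.
\end{itemize}

Statement (K2), and (K3) for $\la\ge\la_p$, follow at once from (\ref{ImK}). For
the rest of (K3), multiply (\ref{ImK}) by $|r_0-r|^2$, which increases with
$\theta$. We have
$$
 \frac{|r_0-r|^2}{|s-r|^2}=\frac{r_0}s\,\frac{D(r_0)-\cos\theta}{D(s)-\cos\theta},
 \qquad D(s):=\frac12\Big(\frac st+\frac ts\Big).
$$
Since $D$ decreases on $(0,t]$, this ratio increases with $\theta$ for $s<r_0$
and decreases for $s>r_0$. So the whole product increases.

As for (K4), the arguments of $\la r^2-\eta$ and $q$ both lie in $(0,\pi)$ when
$\theta<\pi/2$, so $K$ is positive whenever it is real. Next,
$$
 \frac{|q|^4\im(K^2)}{\la^2\sin\theta}
 =\frac{\im\big[(r^2-r_0^2)^2(\bar r^2-2\bar r+\eta^2)\big]}{\sin\theta}
$$
is a cubic in $\cos\theta$, with leading coefficient $8\eta^2t^4>0$ and constant
term $2t(t^2+r_0^2)^2>0$. It has a negative root, and hence at most two positive
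ones. Finally, if $r_0<t<r_a$, then $\im K<0$ at $\theta=0$ and $\im K>0$ at
$\theta=\pi/2$, so the number of zeros is odd.

\section*{Appendix B}

We now prove Proposition~\ref{P1}. We shall repeatedly use
$$
 \frac{\p h}{\p\log|r|}=\re H,\qquad \frac{\p h}{\p\theta}=-\im H .
$$

\noindent 1. {\em Regular values.} We call $\la$ regular if:
\begin{itemize}
\item[(i)] $\la\notin\{\la_a,\la_*,\la_p,-\eta/\rho^2\}$;
\item[(ii)] the zeros of $H$ in $Q\setminus\{0\}$ are simple, and $H\ne0$ on both
banks;
\item[(iii)] the zeros of $\im K$ on $\Sigma$, as a function of $\theta$, are
simple.
\end{itemize}
We have $H=\ep r^2(\la-\Lambda)/q$, where $\Lambda:=(\eta+\ep qL)/r^2$ is a
nonconstant algebraic function. Multiple zeros occur only when $\la$ is one of
its finitely many critical values. On a bank,
$\im\Lambda=\eta\im(r^{-2})+\ep L\im(qr^{-2})$. This does not vanish identically,
because $L$ behaves like $(\theta-\alpha)^{-1/2}$ at the tip and is therefore not
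meromorphic in $\theta$. So $\Lambda$ is real at only finitely many points of the
banks. Finally, (iii) fails only at critical values of the algebraic function
$\eta\im(1/q)/\im(r^2/q)$ of $\cos\theta$. Thus all but finitely many $\la$ are
regular.

From now on $\la$ is regular. Then $H$ has no zeros on $[r_p,r_a]$, where $K$ is
imaginary or infinite and $L$ is real. By (K1) and (L2), it has none on the
positive imaginary axis either.

\medskip\noindent 2. {\em A compact domain.} Let $X$ be $Q\cap\{|r|\le T\}$ with
the two banks and the tip of $\Sigma$ adjoined. Let $c$ be the infimum of
$\max h$ over the paths in $X$ from $I_0$ to $I_1$. Every path meets $|r|=1$, so
$c$ lies in a bounded interval independent of $T$. We choose $T>\max\{\rho,r_a\}$
so large that
\be
 \im H\ne0\ \text{ for }|r|=T,\ 0<\theta\le\pi/2,\qquad\text{and}\qquad h(T)\ne c.
 \label{T}
\ee
This is possible by (\ref{ImK}), since $\im L=O(T^{-2}\sin\theta)$ and
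$h(T)=\ep\la T-\log T+O(1+|\la|\log T)$. One $T$ serves for all $\la$ near
$\la_0\ne0$. One $T$ also serves for all small $\la\ge0$, since then
$\im K\ge\text{const}\cdot T^{-1}\sin\theta$. For $\la_0=\la_*$ we use a left
neighborhood, so that $\ep$ is constant.

In one case we use a smaller domain. Suppose that $\la_a<\la<\la_*$ and that
$\im K<0$ somewhere on $\Sigma$. Then $\ep=+1$ and $\rho<r_0<r_a$. Take $t_1$
slightly larger than $r_a$, so that $H(t_1)>0$. We claim that the open set
$U:=\{\im K<0\}$ meets every quarter circle of radius $t\in[\rho,t_1]$.

For $t>r_0$ it does so near $\theta=0$, by the sign of $\mu$ and the behavior
$K\sim\text{const}\cdot(r-r_a)^{-1/2}$ at $r_a$. If it missed a circle with
$\rho<t\le r_0$, then $\im K\ge0$ on the boundary of that quarter disc. Since
$\im K$ is bounded below near $r_p$, the minimum principle would give
$\im K\ge0$ on $\Sigma$, a contradiction.

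By (K4) and (K1), each of these intersections is an arc. Hence there is a
piecewise linear function $\theta=\vartheta(t)$, $\rho\le t\le t_1$, with graph
in $U$ and $\vartheta(\rho)>\alpha$. In this case we keep in $X$ only the quarter
disc $|r|\le\rho$ and the region $\rho\le|r|\le t_1$,
$\theta\le\vartheta(|r|)$, and we define $c$ with this $X$.

\medskip\noindent 3. {\em The boundary does not hold the path.} Call a point of
$X$ {\em free} if, near it, there is a smooth vector field along which $h$ has
negative derivative and whose forward flow preserves $X$, $I_0$ and $I_1$. We
claim that {\em every point of $X$ at level $c$ is free, or a strict local
minimum of $h$ on $X$, or a zero of $H$ in $Q\setminus\{0\}$.}

This is clear at interior points. It is also clear at smooth boundary points
where the tangential derivative is nonzero, which covers the interior points of
$I_0$ and $I_1$ and, by (\ref{T}), the arc $|r|=T$. At any other smooth boundary
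point, it suffices to show that the inward derivative is negative, or that it is
positive and the point is a strict local minimum along the boundary. We go
through the remaining parts of the boundary.

\smallskip
{\em The segment $[r_p,r_a]$.} Here we use the coordinate $E$. On the segment,
$h=\log\omega$ increases strictly up to $r_*$ and then decreases strictly, and
$$
 \frac{\p h}{\p\im E}=-\ep\Big(\frac\eta r-\la r\Big).
$$
By the choice of $\ep$ this is negative at $r_*$, so $r_*$ is free. At the other
interior points the tangential derivative is nonzero. At an end point other than
$r_*$, the displayed derivative is nonzero by (i). If it is negative, the point
is free. If it is positive, the point is a strict local minimum.

\smallskip
{\em The origin.} If $\ep=+1$, then $h(0)=-\infty$. If $\ep=-1$, then
$H=-r/\eta^2+O(r^2)$, so $S$ is holomorphic at $0$ and $h$ decreases along $I_0$.

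\smallskip
{\em The positive imaginary axis, with its corners.} Here
$\p h/\p\theta=-\ep\im K$. If $\ep\im K<0$, the field $-\p_\theta$ shows that the
point is free. By (K1), this is always so when $\ep=-1$. There remains the case
$\ep=+1$, $\im K\ge0$, in which $\re K\ge0$ and $\la<\la_p$. At the corners
$\im K>0$, by (i) and (\ref{T}). If $\re K\ne L$, a radial field shows that the
point is free, unless it is a corner from which $h$ increases along both edges.
Such a corner is a strict local minimum. If $\re K=L$, then by (L2) we are above
$i\rho$ and $\re K>1$. By (K1) and (L2), $\re K-L$ increases through zero and
$\im K>0$. So the point is again a strict local minimum.

\smallskip
{\em The tip of $\Sigma$.} In the local coordinate $\sigma=-\log\omega$, the
domain is a half disc $\re\sigma\ge0$, and
$h=\text{const}-\re\sigma+O(|\sigma|^2)$. The tip is free.

\smallskip
{\em The banks.} The tangential derivative vanishes only where $\im K=0$, and
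there the normal derivative is nonzero by (ii). Such a point is a strict local
minimum along the bank if $\ep\im K$ passes from $+$ to $-$. For $\la<\la_a$ this
holds at every zero, by (K2). For $\ep=-1$ we have either $\la>\la_p$ or
$\rho>r_0$, and it holds by (K3) and (K4).

Finally, let $\la_a<\la<\la_*$. At a zero of $\im K$ on the inner bank, the
inward derivative is $L-K<0$, by (L2) and (K4). If $\im K\ge0$ on $\Sigma$, then
by (iii) there is no zero except possibly at the tip. Otherwise $X$ is the
smaller domain, and it contains only the part
$\alpha\le\theta\le\vartheta(\rho)$ of the outer bank. On this part, the only
possible zero is one where $\im K$ passes from $+$ to $-$.

\smallskip
{\em The new boundary of the smaller domain.} There
$\p h/\p\theta=\im L-\im K>0$, so the field $-\p_\theta$ can be used, except at
the corner $t_1$. That corner is free because $H(t_1)>0$.

\smallskip
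Since $h(T)\ne c$, the claim is proved.

\medskip\noindent 4. {\em The path.} By compactness, $\{h\le c\}$ contains a
connected set joining $I_0$ to $I_1$. This sublevel set is semianalytic in the
local coordinates above, so its components are arcwise connected \cite{BM}. It
therefore contains a simple arc $\Gamma$ from $I_0$ to $I_1$ that meets these
intervals only at its ends. The arc contains no strict local minimum of level
$c$, since such a point is isolated in $\{h\le c\}$.

Near each zero of $H$ of level $c$ on $\Gamma$, we reroute $\Gamma$, within
$\{h\le c\}$, along curves of steepest descent. If $\Gamma$ enters and leaves a
nonreal zero through the same valley, we bypass that zero. If $\Gamma$ ends at a
real zero with $H'<0$, the valleys are adjacent to the real axis, and we end
$\Gamma$ at a nearby lower point of the axis instead.

The other points of $\Gamma$ at level $c$ form a compact set of free points. We
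combine their vector fields by a partition of unity, and flow for a short time.
This lowers all these points below $c$ and leaves the zeros fixed. At least one
zero remains at level $c$, by the definition of $c$. Since $h<c$ wherever
$\Gamma$ touches $\Sigma$, we can move $\Gamma$ slightly off $\Sigma$. The result
is a saddle path in $Q\cap\{|r|\le T\}$. \qed

\section*{Appendix C}

We prove Theorem~\ref{T2}. Since $\rho>r_a$, we have $\la_*=\la_a$. We extend $H$
to the right half plane by reflection, with $[r_p,r_a]$, $\Sigma$ and
$\bar\Sigma$ removed. Zeros are counted by letting $\rho$ increase to infinity
with $e$, $\la$, $\alpha$ fixed, so that $L\to-1$ on compact sets. No zero can
cross the segment, where $K$ is imaginary or infinite and $L<0$. None can cross
the imaginary axis, by (K1) and (L2). At the origin, either $H=2$ or $H$ has a
simple zero, for every $\rho$.

\medskip\noindent 1. Let $0\le\la<\la_a$. In (\ref{Krep}), $\mu$ is positive and
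at most equal to the measure for $\la=0$. On $|r|=3$, $\re r\ge0$, this gives
$$
 \re K\ge-\frac\eta{q(3)}=-\frac\eta{\sqrt{3+\eta^2}}>-\frac12 .
$$
In $|r|<\rho$, $-L$ is a holomorphic function of $r^2/\rho^2$, with positive real
part and value $1$ at the origin. By Harnack's inequality, on $|r|=3$,
$$
 -\re L\ge\frac{\rho^2-9}{\rho^2+9}\ge\frac12 .
$$
So $\re H>0$ on this half circle, and $H$ has as many zeros in the half disc as
$K+1$. Now $\im K>0$ in the upper half plane, $K>0$ on $(0,r_p)$, and $K$
increases from $-\infty$ on $(r_a,3]$. Thus there is exactly one zero. It is
simple, and it lies in $(r_a,3)$ because $H$ changes sign there.

All points of the arc $|r|=3$ are free. Hence steps 3 and 4 of Appendix~B apply
with $X$ equal to the quarter disc of radius $3$, and no regularity assumption is
needed. They give a saddle path through this zero, and steps 1 and 2 of the proof
of Theorem~\ref{T1} apply to it.

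\medskip\noindent 2. Let $\la>\la_a$, so that $H=-K-L$. For $t\ge3$ we have
$K(t)>0$ and
$$
 \frac{K'(t)}{K(t)}>\frac2t-\frac{t-1}{q(t)^2}=\frac{t^2-3t+2\eta^2}{t\,q(t)^2}>0 .
$$
By (K3), $\im K>0$ for $|r|\ge3$, $0<\theta\le\pi/2$. So $H$ has no nonreal zeros
there, and none on the banks. Its real zeros require $K<1$, and are therefore
bounded independently of $\rho$.

\medskip\noindent 3. Let $\la<0$, so that $H=K-L$. For large $|r|$, independently
of $\rho$, we have $\im K<0$ in the quadrant and $K<-1$ on the real axis. So $H$
has no zeros there. A zero on a bank would require $K$ to be real with $|K|>1$.

Suppose then that $K(r)$ is real, with $\im r>0$ and $|r|=t\ge4$. By (K2),
$K'(t)>0$. With $Y:=|\la|t^2+\eta$, this inequality reads
$Y(t^2-3t+2\eta^2)<2\eta\,q(t)^2$. Consequently
$$
 |K(r)|\le\frac Y{q(t)}<\frac{2\eta(t-1)}{t^2-3t+2\eta^2}\le1 .
$$
The last inequality is $2(1-\eta)(2-\eta)\ge0$ at $t=4$, and it persists for
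larger $t$. Hence there are no zeros on the banks.

\medskip\noindent 4. In cases 2 and 3, the number of zeros of $H$ with $\re r>0$
does not change as $\rho$ increases. It equals that of $\ep K+1$, whose zeros
there are roots of $P$. The cubic $P$ has a negative root, so $H$ has at most two
zeros with $\re r>0$.

If these are nonreal, exactly one lies in $Q$. Otherwise, note that $H<0$ just to
the right of $r_a$ and for large $r$. So $(r_a,\infty)$ contains zero or two of
them, and all the zeros lie in the same interval, $(0,r_p)$ or $(r_a,\infty)$.
The first interval can occur only in case 2, since $K>0>L$ there in case 3, and
in case 2 we have $H<0$ just to the right of $0$. In either interval, therefore,
$H'>0$ at the smaller zero and $H'<0$ at the larger one, if there is one. The
saddle path of Proposition~\ref{P1} can attain its maximum only at the smaller.
\qed

\end{document}
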